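\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
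\newcommand{\starsum}{\sideset{}{^*}\sum}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator*{\EE}{\mathbb{E}}

\begin{document}

\title[The Hasse principle for quartic hypersurfaces]{An elementary proof of the Hasse principle for quartic hypersurfaces in thirty variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Marmon and Vishe on rational points of quartic hypersurfaces, in its quantitative form and with singularities allowed. The proof does not use Deligne's estimates.
\end{abstract}

\maketitle

\section{Introduction}

Fix a quartic form $F\in\ZZ[x_1,\dots,x_n]$, and let $X\subset\PP^{n-1}_\QQ$ be the hypersurface $F=0$. Write $X_{\mathrm{ns}}$ for its non-singular part and $\sigma=\dim\Sing(X)$, so that $\sigma=-1$ when $X$ is smooth. If $n-\sigma$ is large, the circle method shows that a non-singular point over every completion of $\QQ$ forces the existence of many rational points.

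For smooth $X$, Birch \cite{Birch} proved this when $n\geq49$. The bound was lowered to $41$ by Browning and Heath-Brown \cite{BHB}, to $40$ by Hanselmann \cite{Hanselmann}, and to $30$ by Marmon and Vishe \cite{MV}. Our purpose is to give a simpler proof of the last of these results, \cite[Theorem~1.1]{MV}. To state it, let $N(X,P)$ be the number of points of $X(\QQ)$ whose coprime integer coordinates all have modulus at most $P$.

\begin{theorem}[Marmon--Vishe]\label{thm:main}
Suppose that $n-\sigma\geq31$ and that $X_{\mathrm{ns}}(\mathbb{A}_\QQ)\neq\emptyset$. Then there are constants $c>0$ and $P_0\geq 1$ such that
\[
N(X,P)\geq cP^{n-4}\qquad\text{for all }P\geq P_0.
\]
\end{theorem}

The original proof combines the delta method with van der Corput differencing. It rests on Katz's bounds for exponential sums on varieties, a separate analysis of square-full moduli, two slicing arguments and a computer-assisted optimisation.

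A much shorter proof was found recently by Diao and Wurzinger \cite{DW}. Their theorem covers all degrees, and for quartics it needs only $n-\sigma\geq30$. Their minor arc estimate draws on four results:
\begin{itemize}
\item Deligne's bound for complete exponential sums in many variables;
\item the quantitative Bertini lemma \cite[Lemma~4.1]{MV};
\item the stratification of the shifts $\h$ by the singular locus of $\h\cdot\nabla F$, from \cite[Lemma~1]{BHB};
\item Birch's multidimensional Weyl estimate, in the form \cite[Lemma~3.3]{BP}.
\end{itemize}
We keep the outline of \cite{DW} but use none of these four results. Apart from textbook facts, we quote only Weyl's inequality in one variable and B\'ezout's inequality. Smooth and singular forms are handled by the same argument, with no reduction to the smooth case. We claim no improvement in the number of variables.

\subsection{Key ideas}
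Let $S(\alpha)$ be the exponential sum attached to $F$, normalised so that its trivial bound is $O(1)$. We must save slightly more than $P^4$ in the mean of $|S(\alpha)|$ on the minor arcs. In this sketch we ignore small powers of $P$.

Suppose that $\alpha$ lies within $P^{-4}$ of a fraction with denominator $q_1q_2q_3q_4$, where the $q_i$ are primes of sizes $P/H$, $P/H^2$, $P/H^4$ and $P$. Differencing along multiples of $q_1$, $q_2$ and $q_3$ removes these three primes and leaves a \emph{linear} phase. The resulting sum is negligible unless the three shifts lie on a variety of codimension at least $30$ modulo $q_4$. Counting such shifts one coordinate at a time (Lemma~\ref{lem:count}) gives $S(\alpha)\ll H^{-15}$. By Parseval's identity, the $\alpha$ with no such approximation form a set of measure $O(H^{14}P^{-4})$. Since $15>14$, we can control the large values of $S$ by letting $H$ vary.

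This process stops at $H=P^{1/4}$, where it saves only $P^{15/4}$. Diao and Wurzinger pass this point by differencing fewer times and applying Deligne's theorem to the sums that remain. Our main observation is that this can be avoided. By orthogonality, the first differencing step bounds the \emph{whole sum}
\[
\sum_{a\bmod q_1}|S(a/q_1+\beta)|^2
\]
as well as it bounds a single term (Lemma~\ref{lem:vdc}). On average we therefore save a further factor $q_1^{1/2}=P^{3/8}$, and $\frac{15}{4}+\frac38>4$.

\subsection{Sources of the method}
Differencing along multiples of one factor of the modulus was applied to hypersurfaces by Heath-Brown \cite{HB94} and iterated by Marmon \cite{Marmon}. The shift lengths $H,H^2,H^4$ come from Browning and Prendiville \cite{BP}. Lemma~\ref{lem:cover} is a case of Jutila's method of overlapping intervals \cite{Jutila}, which Munshi \cite{Munshi} used with factorable moduli. The combination of these devices to bound the measure of the large values of $S$ is due to Diao and Wurzinger \cite{DW}. So is the deduction of the convergence of the singular series from the minor arc bound. Lemma~\ref{lem:dim} is Birch's diagonal argument \cite{Birch}.

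What we add is the bound \eqref{eq:vdc2} as a substitute for Deligne's theorem, and Lemma~\ref{lem:count} as a substitute for slicing and stratification. The first is an arithmetic counterpart of the averaged van der Corput method of \cite{HB07,Hanselmann}, and it applies Cauchy's inequality much as in \cite{HB94}. The second adapts the usual proof of the trivial bound for points of a variety in a box.

\section{Setup of the circle method}\label{sec:setup}

We assume throughout that the hypotheses of Theorem~\ref{thm:main} hold, and we fix $\eta=10^{-4}$. We write $\TT=\RR/\ZZ$, $e(t)=e^{2\pi it}$ and $e_q(t)=e(t/q)$. The maximum norm of a vector is $|\x|$, and the distance from $t$ to $\ZZ$ is $\|t\|$. The symbol $\EE$ denotes the average over a finite set, and a starred sum runs over reduced residues.

Choose $\x_0\in\RR^n$ with $F(\x_0)=0$ and $\nabla F(\x_0)\neq\0$. After scaling and relabelling, we have $|\x_0|<1/2$ and $\partial_1F(\x_0)\neq0$. The map $\x\mapsto(F(\x),x_2,\dots,x_n)$ is then a diffeomorphism on some open neighbourhood of $\x_0$ in $(-\frac12,\frac12)^n\setminus\{\0\}$. Fix a smooth function $\omega:\RR^n\to[0,1]$, compactly supported in this neighbourhood, with $\omega(\x_0)>0$. Implied constants may depend on $F$ and $\omega$, and $P$ is taken sufficiently large. Put
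\[
S(\alpha)=P^{-n}\sum_{\x\in\ZZ^n}\omega(\x/P)e(\alpha F(\x)),
\]
so that
\begin{equation}\label{eq:circle}
N_\omega(P):=\sum_{\substack{\x\in\ZZ^n\\F(\x)=0}}\omega(\x/P)=P^n\int_\TT S(\alpha)\,d\alpha.
\end{equation}

\begin{theorem}\label{thm:asymp}
There is a constant $c_F>0$ such that
\[
N_\omega(P)=c_FP^{n-4}+O(P^{n-4-\eta}).
\]
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, $N_\omega(P)$ vanishes for $P\leq2$, so $N_\omega(P)\ll P^{n-4}$ for all $P>0$. Each rational point has two primitive representatives. M\"obius inversion and dominated convergence therefore give
\[
2N(X,P)\geq\sum_{d\geq1}\mu(d)N_\omega(P/d)\sim\frac{c_F}{\zeta(n-4)}P^{n-4}.
\]

Let $R=P^{1/6}$. The major arcs $\fM$ are the union of the disjoint intervals $\|\alpha-a/q\|\leq RP^{-4}$, where $1\leq a\leq q\leq R$ and $(a,q)=1$. The minor arcs are $\fm=\TT\setminus\fM$. Our main task is the following estimate.

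\begin{proposition}\label{prop:minor}
We have $\int_\fm|S(\alpha)|\,d\alpha\ll P^{-4-\eta}$.
\end{proposition}

\subsection{The major arcs}
We first deduce Theorem~\ref{thm:asymp} from Proposition~\ref{prop:minor}. Put
\[
S_{a,q}=q^{-n}\sum_{\bu\bmod q}e_q(aF(\bu)),\qquad
I(\gamma)=\int_{\RR^n}\omega(\y)e(\gamma F(\y))\,d\y.
\]
Taking $F$ as a coordinate, we see that $I(\gamma)=\int\psi(t)e(\gamma t)\,dt$, where $\psi$ is smooth and compactly supported with $\psi(0)>0$. Thus $I$ decays rapidly, and $\fI:=\int_\RR I(\gamma)\,d\gamma=\psi(0)>0$ by Fourier inversion.

Split $S(a/q+\gamma P^{-4})$ into residue classes modulo $q\leq P$. Each class gives a Riemann sum of mesh $q/P$ for $I(\gamma)$, and the integrand has gradient $O(1+|\gamma|)$. Hence
\begin{equation}\label{eq:approx}
S(a/q+\gamma P^{-4})=S_{a,q}I(\gamma)+O\big(q(1+|\gamma|)/P\big).
\end{equation}

For the singular series we argue as in \cite[Lemma~4.2]{DW}. Fix $\gamma_0\in(0,1)$ such that $|I(\gamma)|\geq I(0)/2$ for $|\gamma|\leq\gamma_0$. Consider the intervals $\|\alpha-a/q\|\leq\gamma_0P^{-4}$ with $R<q\leq2R$ and $(a,q)=1$. They are disjoint and lie in $\fm$, because distinct fractions with denominators at most $2R$ are at least $(2R)^{-2}$ apart. On each of them, \eqref{eq:approx} gives $|S_{a,q}|\ll|S(\alpha)|+R/P$. Integrating, we obtain
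\[
\sum_{R<q\leq2R}\ \starsum_{a\bmod q}|S_{a,q}|\ll P^4\int_\fm|S(\alpha)|\,d\alpha+\frac{R^3}{P}\ll R^{-6\eta}.
\]
This holds for every large $R$. So the series
\[
\fS=\sum_{q\geq1}A(q),\qquad A(q)=\starsum_{a\bmod q}S_{a,q},
\]
converges absolutely, and the terms with $q>R$ contribute $O(P^{-\eta})$.

As usual, $A$ is multiplicative, and
\[
\sum_{j\leq k}A(p^j)=p^{-k(n-1)}\#\{\x\bmod p^k:F(\x)\equiv0\bmod p^k\}.
\]
Since $X$ has a non-singular $p$-adic point, Hensel's lemma bounds the right side below by a positive constant independent of $k$. Thus $\fS$ is an absolutely convergent product of positive factors, and $\fS>0$.

Finally, $\fM$ has measure $O(R^3P^{-4})$, so \eqref{eq:approx} gives
\[
P^4\int_\fM S(\alpha)\,d\alpha
=\sum_{q\leq R}A(q)\int_{-R}^RI(\gamma)\,d\gamma+O(R^5/P)
=\fS\fI+O(P^{-\eta}).
\]
With \eqref{eq:circle} and Proposition~\ref{prop:minor}, this proves Theorem~\ref{thm:asymp} with $c_F=\fS\fI$.

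\subsection{Covering the minor arcs}
Let $H$ be a parameter with
\begin{equation}\label{eq:H}
P^{2\eta}\leq H\leq P^{1/4-\eta},
\end{equation}
and put
\[
Q_1=P/H,\qquad Q_2=P/H^2,\qquad Q_3=P/H^4,\qquad Q_4=P^{1-\eta}.
\]
Let $\cF_i$ be the set of fractions $a/q\in(0,1)$ whose denominator is a prime in $(Q_i,2Q_i]$. Chebyshev's estimate gives $\#\cF_i\gg Q_i^2/\log P$. Define $\chi_H:\TT\to\RR_{\geq0}$ by
\[
\chi_H(\alpha)=\frac{P^4}{2}\EE_{r_1\in\cF_1,\dots,r_4\in\cF_4}
\one\big(\|\alpha-r_1-r_2-r_3-r_4\|\leq P^{-4}\big).
\]
This function has integral $1$, and the next lemma shows that it is rarely small.

\begin{lemma}\label{lem:cover}
The set $\cE_H=\{\alpha\in\TT:\chi_H(\alpha)<1/2\}$ has measure $O(H^{14}P^{-4+3\eta})$.
\end{lemma}

\begin{proof}
Let $k$ be a non-zero integer with $\tau(k)$ positive divisors. For a prime $q$, the sum $\sum_{a=1}^{q-1}e_q(ak)$ equals $q-1$ if $q\mid k$, and $-1$ otherwise. Hence $\sum_{r\in\cF_i}e(kr)\ll Q_i\tau(k)$. The Fourier coefficients of $\chi_H$ therefore satisfy
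\[
|\widehat{\chi}_H(k)|\leq\min\Big\{1,\frac{P^4}{|k|}\Big\}\prod_{i=1}^4\Big|\EE_{r\in\cF_i}e(kr)\Big|
\ll\min\Big\{1,\frac{P^4}{|k|}\Big\}\frac{(\tau(k)\log P)^4}{Q_1Q_2Q_3Q_4}.
\]
Here $Q_1Q_2Q_3Q_4=P^{4-\eta}H^{-7}$. By Parseval's identity and the divisor bound,
\[
\meas\cE_H\leq4\int_\TT|\chi_H(\alpha)-1|^2\,d\alpha
=4\sum_{k\neq0}|\widehat{\chi}_H(k)|^2\ll\frac{P^{4+\eta}}{P^{8-2\eta}H^{-14}}.\qedhere
\]
\end{proof}

We need just one estimate for $S$ on the support of $\chi_H$. It is proved in Sections~\ref{sec:vdc} and~\ref{sec:sums}.

\begin{proposition}\label{prop:key}
Assume \eqref{eq:H}. Let $q_1$ be a prime in $(Q_1,2Q_1]$, let $r_i\in\cF_i$ for $i=2,3,4$, and let $|z|\leq P^{-4}$. Then
\[
\sum_{a\bmod q_1}|S(a/q_1+r_2+r_3+r_4+z)|^2\ll H^{-30}.
\]
\end{proposition}

\section{Van der Corput differencing}\label{sec:vdc}

For a function $g:\ZZ^n\to\CC$ and a shift $\bk\in\ZZ^n$, put
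\[
D_\bk g(\x)=g(\x+\bk)\overline{g(\x)}.
\]
Then $D_\bk(fg)=D_\bk f\cdot D_\bk g$. The operator $D_\bk$ does not enlarge supports, and it preserves both periodicity and the bound $|g|\leq1$. For finitely supported $g$ we write
\[
M(g)=P^{-n}\Big|\sum_{\x\in\ZZ^n}g(\x)\Big|.
\]

\begin{lemma}\label{lem:vdc}
Let $L\geq1$, let $q$ be a prime in $(P/L,2P/L]$, and let $g$ be supported in $|\x|\leq P/2$. If $f$ is periodic modulo $q$ and $|f|\leq1$, then
\begin{equation}\label{eq:vdc1}
M(fg)^2\ll\EE_{|\h|\leq L}M(D_{q\h}g).
\end{equation}
If $F$ is non-zero modulo $q$, then also
\begin{equation}\label{eq:vdc2}
\sum_{a\bmod q}M\big(e_q(aF)g\big)^2\ll\EE_{|\h|\leq L}M(D_{q\h}g).
\end{equation}
\end{lemma}

\begin{proof}
For $\bu\in\FF_q^n$ put $G(\bu)=P^{-n}\sum_{\x\equiv\bu\bmod q}g(\x)$. Since $D_{q\h}g$ vanishes for $|\h|>L$, expanding the square gives
\[
\Sigma:=q^n\sum_{\bu}|G(\bu)|^2
=\frac{q^n}{P^{2n}}\sum_{|\h|\leq L}\sum_{\x}D_{q\h}g(\x)
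\ll\EE_{|\h|\leq L}M(D_{q\h}g).
\]
By Cauchy's inequality, $M(fg)^2=|\sum_\bu f(\bu)G(\bu)|^2\leq\Sigma$. This proves \eqref{eq:vdc1}.

For each $t\in\FF_q$, the non-zero quartic polynomial $F-t$ has at most $4q^{n-1}$ zeros in $\FF_q^n$. Orthogonality and Cauchy's inequality therefore give
\[
\sum_{a\bmod q}\Big|\sum_\bu e_q(aF(\bu))G(\bu)\Big|^2
=q\sum_{t\in\FF_q}\Big|\sum_{F(\bu)=t}G(\bu)\Big|^2\leq4\Sigma.
\]
This proves \eqref{eq:vdc2}.
\end{proof}

\section{Evaluation of the quartic exponential sums}\label{sec:sums}

The third difference of $F(\x)$, with shifts $\bk_1,\bk_2,\bk_3$, equals $\Psi(\bk_1,\bk_2,\bk_3)\cdot\x$ plus a term independent of $\x$. Here $\Psi=(\Psi_1,\dots,\Psi_n)$ is the vector of integral trilinear forms
\[
\Psi_j(\bk_1,\bk_2,\bk_3)=(\bk_1\cdot\nabla)(\bk_2\cdot\nabla)(\bk_3\cdot\nabla)\partial_jF.
\]
Euler's identity gives $\Psi(\x,\x,\x)=6\nabla F(\x)$.

\subsection{Counting degenerate shifts}
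The degree of an affine algebraic set over an algebraically closed field will mean the sum of the degrees of its irreducible components. With this convention, B\'ezout's inequality \cite[Theorem~1]{Heintz} states that $\deg(V\cap V')\leq\deg V\cdot\deg V'$.

\begin{lemma}\label{lem:dim}
For every sufficiently large prime $p$, the set $V_p\subset\overline{\FF}_p^{\,3n}$ defined by $\Psi(\h_1,\h_2,\h_3)=\0$ has degree at most $3^n$ and dimension at most $3n-30$.
\end{lemma}

\begin{proof}
The degree bound follows from B\'ezout's inequality. Choose $\sigma+1$ integral linear forms $\ell_i$ with no common zero on $\Sing(X)$ over $\overline{\QQ}$. Adjoin to $\Psi=\0$ the $2n+\sigma+1$ linear equations
\[
\h_1=\h_2=\h_3,\qquad\ell_i(\h_1)=0\quad(1\leq i\leq\sigma+1).
\]
Since $\Psi(\x,\x,\x)=6\nabla F(\x)$, the resulting system has only the zero solution over $\overline{\QQ}$. By the Nullstellensatz, its ideal over $\QQ$ contains a power of every variable. Clearing denominators, we see that it has only the zero solution over $\overline{\FF}_p$ when $p$ is large. Now $V_p$ is a cone, and a homogeneous linear equation lowers the dimension of a cone by at most one. Hence $\dim V_p\leq2n+\sigma+1\leq3n-30$.
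\end{proof}

Repeated differencing produces nested averages, which we estimate directly. Let $K$ be an algebraically closed field, let $B_1,\dots,B_N$ be non-empty finite subsets of $K$, and let $s_1,\dots,s_N\geq1$. For $\phi:K^N\to\RR_{\geq0}$, define $\langle\phi\rangle$ recursively by
\[
\langle\phi\rangle=\Big(\EE_{t\in B_1}\langle\phi(t,\cdot)\rangle^{s_1}\Big)^{1/s_1}.
\]
The inner bracket is formed with the $B_i$ and $s_i$ for $i\geq2$. When $N=0$, the bracket is just the value of $\phi$.

\begin{lemma}\label{lem:count}
Suppose that $H\geq1$ and that $\#B_i\geq H^{s_i}$ for all $i$. Let $m\in\ZZ$, and let $V\subset K^N$ be an algebraic set of degree at most $d$, all of whose components have codimension at least $m$. Then
\[
\langle\one_V\rangle\leq(d+1)^NH^{-m}.
\]
\end{lemma}

\begin{proof}
We use induction on $N$. If $N=0$, then either $V$ is empty or $m\leq0$, and the bound is clear.

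Let $N\geq1$. Each fibre $V_t=\{\y\in K^{N-1}:(t,\y)\in V\}$ has degree at most $d$, and its components have codimension at least $m-1$ in $K^{N-1}$. They have codimension at least $m$ unless the hyperplane $x_1=t$ contains a component of $V$. This happens for at most $d$ values of $t$. Writing $s=s_1$, we obtain
\[
\langle\one_V\rangle^s\leq(d+1)^{(N-1)s}\Big(H^{-ms}+\frac{d}{H^s}H^{-(m-1)s}\Big)\leq(d+1)^{Ns}H^{-ms}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Write $r_i=a_i/q_i$ for $i=2,3,4$, and put $p=q_4$. By \eqref{eq:H},
\begin{equation}\label{eq:plarge}
p>\max\{q_1,q_2,q_3,2H^4\}.
\end{equation}
Let $f_i=e(r_iF)$ for $i=2,3$, so that $f_i$ is periodic modulo $q_i$. Let
\[
g(\x)=\omega(\x/P)e\big((r_4+z)F(\x)\big).
\]
The sum to be estimated is then
\[
T=\sum_{a\bmod q_1}M\big(e_{q_1}(aF)f_2f_3g\big)^2.
\]

Let $\h_1,\h_2,\h_3$ run over the integer vectors with $|\h_1|\leq H$, $|\h_2|\leq H^2$ and $|\h_3|\leq H^4$, and abbreviate $D_{q_i\h_i}$ to $D_i$. As $q_1>P^{3/4}$, the form $F$ is non-zero modulo $q_1$. We apply \eqref{eq:vdc2} with $L=H$. We then apply \eqref{eq:vdc1} twice, first with $f=D_1f_2$ and $L=H^2$, and then with $f=D_2D_1f_3$ and $L=H^4$. This gives
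\begin{align*}
T&\ll\EE_{\h_1}M\big(D_1(f_2f_3g)\big),\\
M\big(D_1(f_2f_3g)\big)^2&\ll\EE_{\h_2}M\big(D_2D_1(f_3g)\big),\\
M\big(D_2D_1(f_3g)\big)^2&\ll\EE_{\h_3}M(D_3D_2D_1g),
\end{align*}
and hence
\begin{equation}\label{eq:nested}
T\ll\EE_{\h_1}\Big(\EE_{\h_2}\Big(\EE_{\h_3}M(D_3D_2D_1g)\Big)^{1/2}\Big)^{1/2}.
\end{equation}

Up to a constant factor of modulus one, $D_3D_2D_1g(\x)$ equals $W(\x/P)e(\boldsymbol{\theta}\cdot\x)$, where
\[
\boldsymbol{\theta}=(a_4/p+z)\,q_1q_2q_3\,\Psi(\h_1,\h_2,\h_3)
\]
and $W$ is a product of eight translates of $\omega$. The support of $W$ lies in that of $\omega$, and its derivatives of any fixed order are $O(1)$. Thus $M(D_3D_2D_1g)\ll1$. Moreover, if $\theta_j\notin\ZZ$, summing by parts $k$ times in $x_j$ gives
\[
M(D_3D_2D_1g)\ll_k(P\|\theta_j\|)^{-k}.
\]

Suppose that $p\nmid\Psi_j(\h_1,\h_2,\h_3)$ for some $j$. We have $p\nmid a_4q_1q_2q_3$ by \eqref{eq:plarge}. Since $|q_i\h_i|\leq2P$, the contribution of $z$ to $\theta_j$ is $O(P^{-1})$. Therefore
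\[
\|\theta_j\|\geq1/p-O(1/P)\gg P^{-1+\eta}.
\]
Taking $k=30/\eta$, we conclude that for all shifts
\[
M(D_3D_2D_1g)\ll\one_{V_p}(\h_1,\h_2,\h_3)+P^{-30}.
\]

We insert this into \eqref{eq:nested} and use $\sqrt{x+y}\leq\sqrt x+\sqrt y$ twice, obtaining
\[
T\ll\EE_{\h_1}\Big(\EE_{\h_2}\Big(\EE_{\h_3}\one_{V_p}(\h_1,\h_2,\h_3)\Big)^{1/2}\Big)^{1/2}+P^{-30/4}.
\]
By \eqref{eq:plarge}, the integers in $[-H^s,H^s]$ are distinct modulo $p$ for $s=1,2,4$, and there are at least $H^s$ of them. The first term is therefore the bracket $\langle\one_{V_p}\rangle$ with $N=3n$, where the coordinates of $\h_1$, $\h_2$ and $\h_3$ carry the exponents $1$, $2$ and $4$ respectively. It is $O(H^{-30})$ by Lemmas~\ref{lem:dim} and~\ref{lem:count}. The second term is at most $H^{-30}$ by \eqref{eq:H}.\qed

\section{Weyl differencing}

We also need a small pointwise saving on $\fm$. For this we use Weyl's inequality \cite[Lemma~2.4]{Vaughan}. It states that if $\phi(t)=\theta t^4+\cdots$ is a real quartic polynomial, and $|\theta-b/r|\leq r^{-2}$ for coprime integers $b$ and $r\geq1$, then
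\begin{equation}\label{eq:weyl}
\sum_{1\leq t\leq Y}e(\phi(t))\ll_\ve Y^{1+\ve}\big(r^{-1}+Y^{-1}+rY^{-4}\big)^{1/8}
\end{equation}
for all $Y\geq1$ and $\ve>0$.

\begin{lemma}\label{lem:weyl}
For $\alpha\in\fm$ we have $S(\alpha)\ll P^{-1/50}$.
\end{lemma}

\begin{proof}
Fix a primitive vector $\bv\in\ZZ^n$ with $\kappa=F(\bv)\neq0$. Dirichlet's theorem gives coprime $b,r$ with
\[
1\leq r\leq\frac{|\kappa|P^4}{R},\qquad\Big|\kappa\alpha-\frac br\Big|\leq\frac{R}{|\kappa|rP^4}\leq\frac1{r^2}.
\]
In particular $|\alpha-b/(\kappa r)|\leq RP^{-4}$. Since $\alpha\notin\fM$, we must have $|\kappa|r>R$.

The integer points with $|\x|\leq P/2$ are covered by $O(P^{n-1})$ disjoint progressions $\{\y+t\bv:1\leq t\leq P+1\}$. On each of them, $\alpha F$ is a quartic polynomial in $t$ with leading coefficient $\kappa\alpha$, and the weight $\omega(\x/P)$ has total variation $O(1)$. The right side of \eqref{eq:weyl} increases with $Y$, so partial summation gives $S(\alpha)\ll_\ve P^\ve R^{-1/8}=P^{\ve-1/48}$.
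\end{proof}

\section{Bounds for the minor arc contribution}

We now prove Proposition~\ref{prop:minor}. Let $H$ satisfy \eqref{eq:H}. Keeping a single term in Proposition~\ref{prop:key} bounds $S(\alpha)$ whenever $\chi_H(\alpha)>0$. In particular,
\begin{equation}\label{eq:pointwise}
S(\alpha)\ll H^{-15}\qquad(\alpha\notin\cE_H).
\end{equation}
Each prime $q_1$ supplies $q_1-1\gg P/H$ elements of $\cF_1$. Keeping all the terms, and averaging over $q_1$, $r_2$, $r_3$, $r_4$ and $z$, we therefore get
\begin{equation}\label{eq:mean}
\int_\TT|S(\alpha)|^2\chi_H(\alpha)\,d\alpha\ll H^{-29}P^{-1}.
\end{equation}

Choose numbers
\[
P^{1/750}=H_0<H_1<\dots<H_J=P^{1/4-\eta}
\]
with $H_j\leq2H_{j-1}$ and $J\ll\log P$. They all satisfy \eqref{eq:H}. Outside $\cE_{H_J}$ we have $\chi_{H_J}\geq1/2$, so Cauchy's inequality and \eqref{eq:mean} give
\begin{equation}\label{eq:good}
\int_{\TT\setminus\cE_{H_J}}|S(\alpha)|\,d\alpha\ll H_J^{-29/2}P^{-1/2}\leq P^{-33/8+15\eta}.
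\end{equation}

For $\alpha\in\fm\cap\cE_{H_J}$, let $j$ be the least index with $\alpha\in\cE_{H_j}$. Then $S(\alpha)\ll H_j^{-15}$. This is Lemma~\ref{lem:weyl} if $j=0$, and otherwise it follows from \eqref{eq:pointwise} with $H=H_{j-1}$. Hence Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:bad}
\int_{\fm\cap\cE_{H_J}}|S(\alpha)|\,d\alpha
\ll\sum_{j=0}^JH_j^{-15}\cdot H_j^{14}P^{-4+3\eta}
\ll P^{-4+3\eta-1/750}\log P.
\end{equation}
Since $\eta=10^{-4}$, both \eqref{eq:good} and \eqref{eq:bad} are $O(P^{-4-\eta})$. This proves Proposition~\ref{prop:minor}, and with it Theorems~\ref{thm:asymp} and~\ref{thm:main}.\qed

\begin{rem}
The hypothesis on $n-\sigma$ enters only through the codimension $m=n-\sigma-1$ in Lemma~\ref{lem:dim}. Apart from multiples of $\eta$, the exponent saved in \eqref{eq:good} is $\frac12+\frac{m-1}{8}$. This exceeds $4$ exactly when $m\geq30$, which is the range of Theorem~\ref{thm:main}.
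\end{rem}

\end{document}
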